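\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\divv}{div}

\begin{document}
\begin{center}
{\bf\Large Critical mass and quantisation of blow-up for the Keller--Segel system with distributed order fractional time derivative}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
We consider the parabolic--elliptic Keller--Segel system in the plane with a Caputo time derivative or, more generally, a time derivative of distributed order. We show that the solution with a bounded integrable initial density exists globally if and only if its mass is at most $8\pi$. We also prove that every singularity formed at the blow-up time has mass exactly $8\pi$. The second statement is false for the classical system, where collapsing aggregates can collide.
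\end{abstract}

\section{Introduction and main results}
This paper is concerned with global existence and blow-up for the problem
\begin{equation}\label{KS}
\partial_t[k*(u-u_0)]=\Delta u-\divv(u\,Dv),\qquad Dv=K\star u,\qquad t\in(0,T),\ x\in\R^2,
\end{equation}
where $K(x)=-x/(2\pi|x|^2)$, so that $-\Delta v=u$. The unknown $u$ is a density of cells, $u_0$ is its initial value, and $v$ is the concentration of a chemical which the cells emit and by which they are attracted. We write $D$ for the spatial gradient, $\star$ for convolution in $\R^2$, and $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$.

With $\partial_tu$ on the left-hand side, \eqref{KS} is the Keller--Segel system, whose best known feature is a critical mass. Solutions of mass at most $8\pi$ are global and all others blow up in finite time, see \cite{JL}, \cite{BDP}, \cite{BCM} and, for the final form of the result, \cite{Wei}. At the blow-up time the density develops Dirac masses, called collapses \cite{SS}, \cite{Suz}. Their weights are integer multiples of $8\pi$, see \cite{CLW} and the references given there. The weight $8\pi$ occurs in the solutions of \cite{HV}, \cite{RS}. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} obtained the weight $16\pi$ from the collision of two collapsing aggregates.

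In a crowded medium cells may be trapped for long periods, and their flux then depends on the past. Fractional chemotaxis models for this situation were proposed by Langlands and Henry \cite{LH}. Problem \eqref{KS} is the variant in which the memory acts on the entire flux. Formally it is the conservation law with flux $-\partial_t[l*(Du-uDv)]$, where $k*l=1$. We work with the distributed order kernels
\begin{equation}\label{kdef}
k(t)=\int_{(0,1)}\frac{t^{-\al}}{\Gamma(1-\al)}\,d\mu(\al),\qquad t>0.
\end{equation}
A Dirac measure $\mu$ gives the Caputo derivative.

The closest earlier results concern the Caputo derivative. Li, Liu and Wang \cite{LLW} constructed local mild solutions for a family of time-space fractional systems containing \eqref{KS}. They proved nonnegativity and conservation of mass, and gave results on global existence for small data and on blow-up. Li and Liu \cite{LL} obtained global weak solutions in the plane for sufficiently small mass. For small data results on the doubly parabolic system we refer to \cite{ACH}. To our knowledge it has remained open, even for the Caputo derivative, whether solutions are global up to the mass $8\pi$, and what their singularities look like.

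There are two obstacles. The first is the loss of the free energy
\[
\int u\log u\,dx+\frac1{4\pi}\iint\log|x-y|\,u(x)u(y)\,dxdy .
\]
For a derivative with memory the chain rule survives only as an inequality for convex functionals, whereas the second term is concave on densities of fixed mass. The second obstacle is that \eqref{KS} has no scaling for general $\mu$, so there are no self-similar variables in which to study a singularity.

We deal with both by means of the idea on which Kubica, Ryszewska and Zacher \cite{KRZ} built their De Giorgi--Nash--Moser theory for linear equations. They let the kernel determine the height $\Phi(\rho)$ of a cylinder of radius $\rho$. On such a cylinder, scalar inequalities for the operator $\partial_t(k*\cdot)+\theta$ with $\theta\sim\rho^{-2}$ can be solved by the resolvent kernel $r_\theta$, with constants that do not depend on $\rho$. We use this twice. Averaging a localised second moment against $r_\theta$ shows that a collapse has mass at least $8\pi$, with no appeal to the free energy. The history term then shows that mass which falls into a singularity leaves a trace behind at every scale. This second step is modelled on the logarithmic estimates in \cite[Section 3.3]{KRZ}, which go back to \cite{Zac}. The new point is to sum the traces over all scales: a collapse heavier than $8\pi$ would leave an infinite mass behind. The symmetrisation of the drift, the regularity criterion by small local mass and the use of local second moments come from the classical theory, see \cite{SS}, \cite{Suz}.

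Our assumptions are the following.
\begin{itemize}
\item[{\bf (H1)}] $k$ is given by \eqref{kdef}, where $\mu\neq0$ is a finite nonnegative Borel measure on $(0,1)$.
\item[{\bf (H2)}] $u_0\in L_1(\R^2)\cap L_\infty(\R^2)$ is nonnegative and $M:=\int u_0\,dx>0$.
\end{itemize}
Under (H1) there is a positive nonincreasing kernel $l$ with $k*l=1$, see Section \ref{seckernels}. Let $X_T$ be the Banach space of measurable functions on $(0,T)\times\R^2$ with finite norm
\[
\|u\|_{X_T}=\operatorname*{ess\,sup}_{0<t<T}\big(\|u(t)\|_{L_1}+\|u(t)\|_{L_\infty}\big).
\]
We call $u$ a {\em solution} of \eqref{KS} on $(0,T)$ if $u\in X_{T'}$ for all $T'<T$ and
\begin{equation}\label{weak}
\int u(t)\vf\,dx=\int u_0\vf\,dx+\Big(l*\int u\,(\Delta\vf+Dv\cdot D\vf)\,dx\Big)(t)
\end{equation}
for all $\vf\in C_0^\infty(\R^2)$ and a.a.\ $t\in(0,T)$. Convolution with $k$ turns \eqref{weak} into the distributional form of \eqref{KS}, integrated once in time. Proposition \ref{local} provides a unique maximal solution. It is nonnegative and has mass $M$. From now on $u$ is this solution and $T\in(0,\infty]$ is its existence time.

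To describe the cylinders, put
\[
\La=1*l,\qquad j=-\dot k,\qquad k_1(t)=\int t^{-\al}\,d\mu(\al),
\]
and define $\Phi$ by
\begin{equation}\label{Phi}
\La(\Phi(\rho))=\rho^2,\qquad\rho\ge0.
\end{equation}
This is the normalisation of \cite{KRZ2}. The definition in \cite{KRZ} has $1/k_1$ in place of $\La$, and these two functions are comparable. Open balls are denoted by $B_\rho(z)$, and $B_\rho=B_\rho(0)$.

Our first theorem describes the solution at the blow-up time.
\begin{theorem}\label{quant}
Assume (H1), (H2), and suppose that $T<\infty$. Then there are $n\ge1$ distinct points $x_1,\dots,x_n\in\R^2$ and a nonnegative function $f\in L_1(\R^2)$, $f\not\equiv0$, such that
\begin{equation}\label{limit}
u(t)\,dx\ \longrightarrow\ 8\pi\sum_{i=1}^n\delta_{x_i}+f\,dx\qquad\mbox{as }t\to T,
\end{equation}
when tested against bounded continuous functions. For every neighbourhood $U$ of $\{x_1,\dots,x_n\}$, the solution is bounded on $(0,T)\times(\R^2\setminus U)$.
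\end{theorem}
The collapse always takes place well inside the cylinders defined by \eqref{Phi}. In the usual terminology, every blow-up is of type II.
\begin{theorem}\label{rate}
In the situation of Theorem \ref{quant} we have, for every $i$ and every $\ve>0$,
\begin{equation}\label{typeII}
\lim_{t\to T}\int_{|x-x_i|<\ve\sqrt{\La(T-t)}}u(t,x)\,dx=8\pi .
\end{equation}
In particular, $\La(T-t)\|u(t)\|_{L_\infty}\to\infty$ as $t\to T$. Moreover,
\begin{equation}\label{rateint}
\int_0^T\frac{j(T-t)}{\|u(t)\|_{L_\infty}}\,dt<\infty .
\end{equation}
\end{theorem}
From Theorem \ref{quant} we derive the critical mass. No moment or entropy condition on $u_0$ is needed.
\begin{theorem}\label{critical}
Assume (H1) and (H2). Then $T=\infty$ if and only if $M\le8\pi$. If $M<8\pi$, then $u$ is bounded on $(0,\infty)\times\R^2$.
\end{theorem}

For the Caputo derivative of order $\al$ we have $\La(t)=t^\al/\Gamma(1+\al)$, and \eqref{rateint} excludes the bound $\|u(t)\|_{L_\infty}\le C(T-t)^{-\al}|\log(T-t)|$ near $T$. For general $\mu$, the property which rules out collisions is
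\[
\int_0^1j(t)\La(t)\,dt=\infty .
\]
In the Caputo case the integrand is a multiple of $1/t$. For $d\mu=d\al$ it is only of order $1/(t|\log t|)$. In this example the equation approaches the classical system on small cylinders, so the effect of the memory becomes visible only when all scales are added up. For the classical system itself $j=0$, and \eqref{limit} fails by \cite{CGMN}. Bounded domains and the doubly parabolic system are not treated here.

Section 2 collects the estimates for the kernels, the local theory and the symmetrised form of the equation. Theorems \ref{quant} and \ref{rate} are proved in Section 3, and Theorem \ref{critical} in Section 4.

\section{Preliminaries}
Unless stated otherwise, $c$ and $C$ denote positive constants which depend at most on $\mu$ and $M$ and whose values may vary.

\subsection{Properties of the kernels and the cylinders}\label{seckernels}
Let a hat denote the Laplace transform. The function
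\[
\psi(\lambda):=\lambda\hat k(\lambda)=\int\lambda^\al\,d\mu(\al)=k_1(1/\lambda)
\]
is an unbounded complete Bernstein function with $\psi(0+)=0$. We need two standard facts.

First, the reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{SSV}. As $1/\psi$ vanishes at infinity, it is the Laplace transform of a completely monotone function $l$. Thus $l$ is positive and nonincreasing, and $k*l=1$.

Second, there is a convolution semigroup $(\nu_\tau)_{\tau\ge0}$ of probability measures on $[0,\infty)$ with $\hat\nu_\tau=e^{-\tau\psi}$ \cite[Theorem 5.2]{SSV}.

We also note from
\[
j(t)=\int\frac{\al\,t^{-1-\al}}{\Gamma(1-\al)}\,d\mu(\al)
\]
that $j$ is nonincreasing, $t^2j(t)$ is nondecreasing, and $\int_t^\infty j=k(t)$.

\begin{lemma}\label{kernels}
We have $\frac12\le k_1\La\le e$ on $(0,\infty)$. In particular, $\La$ is an increasing homeomorphism of $[0,\infty)$ and $\Phi$ is well defined. There is $\gamma=\gamma(\mu)\in(0,1)$ such that
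\begin{equation}\label{doubling}
\La(s)\le C(s/t)^\gamma\La(t),\qquad0<s\le t\le1 .
\end{equation}
Furthermore,
\begin{equation}\label{diverge}
\int_0^\delta j(t)\La(t)\,dt=\infty\qquad\mbox{for every }\delta>0.
\end{equation}
\end{lemma}
\begin{proof}
Since $1/k_1(t)=\int_0^\infty e^{-s/t}l(s)\,ds$ and $l$ is nonincreasing,
\[
e^{-1}\La(t)\le1/k_1(t)\le\La(t)+t\,l(t)\le2\La(t).
\]
Choose $\gamma\in(0,1)$ with $\mu([\gamma,1))>0$, and let $d\mu'$ be $d\mu$ or $(1-\al)\,d\mu$. As in \cite[Remark 2.2]{KRZ}, comparison of $t^{-\al}$ with $t^{-\gamma}$ gives
\begin{equation}\label{top}
\int t^{-\al}\,d\mu'(\al)\le C\int_{[\gamma,1)}t^{-\al}\,d\mu'(\al),\qquad0<t\le1 .
\end{equation}
Hence $k_1(s)\ge c\,(t/s)^\gamma k_1(t)$ for $s\le t\le1$, which is \eqref{doubling}.

Set $g(t)=tk_1(t)=\int t^{1-\al}\,d\mu(\al)$. From $1/\Gamma(1-\al)\ge1-\al$ and \eqref{top} we get
\[
tj(t)\ge\gamma\int_{[\gamma,1)}(1-\al)t^{-\al}\,d\mu(\al)\ge c\,\dot g(t),\qquad0<t\le1.
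\]
Together with $\La(t)\ge t/(2g(t))$ this yields $j\La\ge c\,\dot g/g$ on $(0,1]$. By dominated convergence $g(0+)=0$, and \eqref{diverge} follows.
\end{proof}

For $\theta\ge0$ the resolvent kernel $r_\theta$ and the relaxation function $s_\theta$ are defined by
\[
r_\theta+\theta\,l*r_\theta=l,\qquad s_\theta=k*r_\theta=1-\theta\,(1*r_\theta).
\]
Then $s_\theta+\theta\,l*s_\theta=1$. For locally integrable functions $y,g$ and a constant $y_0$, uniqueness for linear Volterra equations gives
\begin{equation}\label{volterra}
y=y_0+l*g\quad\Longleftrightarrow\quad y=s_\theta\,y_0+r_\theta*(g+\theta y).
\end{equation}
Since $\hat r_\theta=1/(\theta+\psi)$, we have
\begin{equation}\label{subord}
r_\theta(t)\,dt=\int_0^\infty e^{-\theta\tau}\nu_\tau(dt)\,d\tau,\qquad\La(t)=\int_0^\infty\nu_\tau([0,t])\,d\tau .
\end{equation}
The next lemma says that $\theta r_\theta$ is a probability density which lives on the time scale $\Phi(\theta^{-1/2})$. The bound for $s_\theta$ is well known, see \cite{VZ}. The lower bound is a simple form of \cite[Lemma 2.6]{KRZ}.

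\begin{lemma}\label{resolvent}
For $\theta>0$ we have $\int_0^\infty\theta r_\theta=1$ and
\begin{equation}\label{rupper}
0\le r_\theta(t)\le l(t)\le\frac{\La(t)}t,\qquad\int_t^\infty\theta r_\theta=s_\theta(t)\le\frac1{1+\theta\La(t)} .
\end{equation}
There is $\beta=\beta(\mu)>1$ such that
\begin{equation}\label{rlower}
r_\theta(t)\ge\frac{\La(t)}{2\beta t}\qquad\mbox{whenever}\quad t\le\frac1\beta\quad\mbox{and}\quad\theta\La(t)\le\frac1{8\beta}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{subord}, $r_\theta$ is nonnegative and has integral $1/\theta$. Hence $r_\theta\le l$, and $s_\theta$ is nonincreasing. It follows that $1=s_\theta+\theta\,l*s_\theta\ge s_\theta(1+\theta\La)$.

By \eqref{doubling} we can fix $\beta$ such that $\La(\beta t)\ge2\La(t)$ for $t\le1/\beta$. For these $t$ we get $\La(t)\le\La(\beta t)-\La(t)\le\beta t\,l(t)$. Also $(l*l)(t)\le2l(t/2)\La(t/2)\le4\La(t)^2/t$. Now \eqref{rlower} follows from $r_\theta\ge l-\theta\,l*l$.
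\end{proof}

\subsection{The linear problem and local existence}
Consider, on a finite interval $(0,T_1)$ and in the sense of \eqref{weak}, the equation
\begin{equation}\label{linear}
w=w_0+l*(\Delta w-\lambda w+F_0+\divv F),
\end{equation}
where $\lambda\in\{0,1\}$, $w_0\in L_1\cap L_\infty$, $F_0\in X_{T_1}$ and $F\in X_{T_1}^2$.

\begin{lemma}\label{lin}
Equation \eqref{linear} has exactly one solution $w\in X_{T_1}$.
\begin{itemize}
\item[(i)] If $\lambda=0$ and $F_0=0$, then $Dw\in L_2((0,T_1)\times\R^2)$. If in addition $w_0=0$ and $F$ vanishes for $t<T_1-h$, then $\|w\|_{X_{T_1}}\le C\sqrt{\La(h)}\,\|F\|_{X_{T_1}}$.
\item[(ii)] If $\lambda=1$, $1\le p\le q\le\infty$ and $\frac1p-\frac1q<\frac12$, then
\[
\|w\|_{L_\infty(L_q)}\le\|w_0\|_{L_q}+C(p,q)\big(\|F_0\|_{L_\infty(L_p)}+\|F\|_{L_\infty(L_p)}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the spatial Fourier transform. By \eqref{volterra}, equation \eqref{linear} is equivalent to
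\begin{equation}\label{fourier}
\mathcal Fw=s_\theta\,\mathcal Fw_0+r_\theta*(\mathcal FF_0+i\xi\cdot\mathcal FF),\qquad\theta=\lambda+|\xi|^2 .
\end{equation}
The function $\tau\mapsto\nu_\tau([0,t])$ is nonincreasing and tends to zero. Thus \eqref{subord} shows that $s_\theta(t)=\int e^{-\theta\tau}\sigma_t(d\tau)$ for a probability measure $\sigma_t$ on $[0,\infty)$. Consequently \eqref{fourier} means
\begin{align*}
w(t)={}&\int e^{\tau(\Delta-\lambda)}w_0\,\sigma_t(d\tau)\\
&+\int_0^\infty\!\!\int_{[0,t]}\big(e^{\tau(\Delta-\lambda)}F_0+\divv e^{\tau(\Delta-\lambda)}F\big)(t-s)\,\nu_\tau(ds)\,d\tau .
\end{align*}
We have $\|D^me^{\tau\Delta}\|_{L_p\to L_q}\le C\tau^{-m/2-(1/p-1/q)}$ for $m=0,1$. Splitting the integral at $\tau=\La(h)$ we also find
\[
\int_0^\infty\tau^{-1/2}\nu_\tau([0,h])\,d\tau\le3\sqrt{\La(h)} .
\]
This proves that $w\in X_{T_1}$, as well as the two stated estimates. Finally, for $\theta=|\xi|^2$ we have $\|\theta r_\theta\|_{L_1}\le1$ and
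\[
\int_0^{T_1}\theta s_\theta^2\,dt\le\int_0^{T_1}k*(\theta r_\theta)\,dt\le(1*k)(T_1).
\]
So $Dw\in L_2$ in case (i), by \eqref{fourier}, Young's inequality in $t$ and Plancherel's theorem.
\end{proof}

The following convexity inequality is obtained by the regularisation used in \cite{Zac}, \cite{KRZ}.
\begin{lemma}\label{convex}
Let $w$ solve \eqref{linear} with $\lambda=0$ and $F_0=0$. Let $H$ be convex, with $H'$ Lipschitz and $H(0)=H'(0)=0$, and let $\chi\ge0$ be bounded and Lipschitz on $\R^2$. Put
\[
y=\int H(w)\chi\,dx,\qquad y_0=\int H(w_0)\chi\,dx,\qquad g=-\int(Dw+F)\cdot D\big(H'(w)\chi\big)\,dx .
\]
Then $y\le s_\theta y_0+r_\theta*(g+\theta y)$ a.e.\ in $(0,T_1)$, for every $\theta\ge0$.
\end{lemma}
\begin{proof}
Set $h_n=nr_n$ and $k_n=k*h_n=ns_n$. By \eqref{rupper}, $(h_n)$ is an approximate identity. Let $w(t)=w_0$ for $t<0$. Convolving \eqref{linear} with $k_n$ and differentiating, we get
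\[
\partial_t[k_n*(w-w_0)](t)=n\int_0^\infty h_n(s)\big(w(t)-w(t-s)\big)\,ds=\divv\big(h_n*(Dw+F)\big)(t).
\]
We test with $H'(w(t))\chi$ and use $H'(a)(a-b)\ge H(a)-H(b)$. This gives $\partial_t[k_n*(y-y_0)]\le g_n$, where $g_n\to g$ in $L_1(0,T_1)$. Convolution with $r_\theta$ yields
\[
h_n*(y-y_0)-\theta\,r_\theta*h_n*(y-y_0)\le r_\theta*g_n ,
\]
and we let $n\to\infty$.
\end{proof}

\begin{prop}\label{local}
Under (H1) and (H2), problem \eqref{KS} has a unique maximal solution $u$. It is nonnegative and has mass $M$. If its existence time $T$ is finite, then $u$ is unbounded on $(0,T)\times\R^2$.
\end{prop}
\begin{proof}
Recall that $\|K\star u\|_{L_\infty}\le C(\|u\|_{L_1}+\|u\|_{L_\infty})$. Suppose that $u\in X_{T_0}$ is a solution on $(0,T_0)$, where $T_0=0$ is allowed. Let $w$ solve \eqref{linear} on $(0,T_0+1)$ with $\lambda=0$, $F_0=0$, $w_0=u_0$ and $F=-uDv\,1_{\{t<T_0\}}$. Continuing $u$ to $(T_0,T_0+h)$ amounts to solving there an equation $u=w+\mathcal B(u,u)$. By Lemma \ref{lin}(i), the bilinear map $\mathcal B$ has norm at most $C\sqrt{\La(h)}$. For small $h$ the contraction principle gives a continuation, and the same bound shows that any two continuations agree near $T_0$. Hence there is a unique maximal solution, and $u\notin X_T$ if $T<\infty$.

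By dominated convergence, \eqref{weak} holds for all $\vf\in C^2_b(\R^2)$, the space of $C^2$ functions that are bounded together with their derivatives. The choice $\vf=1$ gives $\int u(t)\,dx=M$.

Next, apply Lemma \ref{convex} on $(0,T')$, $T'<T$, with $H(a)=\frac12\min\{a,0\}^2$, $\chi=1$ and $\theta=0$. Young's inequality gives $g\le C'y$ with $C'=\frac12\|Dv\|_{L_\infty((0,T')\times\R^2)}^2$. So $0\le y\le C'\,l*y$. Proceeding on successive intervals of length $h$ with $C'\La(h)<1$, we conclude that $y=0$. Thus $u\ge0$ and $\|u(t)\|_{L_1}=M$, and the last assertion follows.
\end{proof}

\subsection{The symmetrised weak formulation}
The right-hand side of \eqref{weak} is continuous in $t$. We choose the representative of $u$ for which \eqref{weak} holds at every time, and write $\langle u(t),\vf\rangle=\int u(t)\vf\,dx$. Since $K$ is odd, for $\vf\in C_b^2(\R^2)$ we have
\begin{equation}\label{sym}
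\langle u(t),\vf\rangle=\langle u_0,\vf\rangle+(l*G_\vf)(t),
\end{equation}
where
\begin{gather*}
G_\vf(t)=\int u(t,x)\Delta\vf(x)\,dx-\frac1{4\pi}\iint E_\vf(x,y)\,u(t,x)u(t,y)\,dxdy,\\
E_\vf(x,y)=\frac{(D\vf(x)-D\vf(y))\cdot(x-y)}{|x-y|^2}.
\end{gather*}
For $t<0$ we set $u(t)=u_0$ and $G_\vf(t)=0$. Clearly $|G_\vf|\le C\|D^2\vf\|_{L_\infty}$. Since $l$ is nonincreasing, $|(l*G)(t)-(l*G)(t')|\le2\La(|t-t'|)\|G\|_{L_\infty}$ for bounded $G$. Therefore
\begin{equation}\label{cont}
|\langle u(t)-u(t'),\vf\rangle|\le C\|D^2\vf\|_{L_\infty}\,\La(|t-t'|).
\end{equation}
Thus it takes a time of order $\Phi(\rho)$ to move a definite amount of mass over the distance $\rho$.

Suppose that $T<\infty$. Using in \eqref{cont} a function which vanishes on $B_R$ and equals one outside $B_{2R}$, we see that the measures $u(t)\,dx$, $t<T$, are tight. By \eqref{cont} they converge as $t\to T$, against bounded continuous functions, to a measure of mass $M$. We denote it by $u(T)$. Both \eqref{sym} and \eqref{cont} remain valid at time $T$.

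For $\vf(x)=|x|^2$ one has $\Delta\vf=4$ and $E_\vf=2$. This explains the role of the function
\[
\kappa(m)=4m\Big(1-\frac m{8\pi}\Big).
\]

\section{Proof of the quantisation of blow-up}
\subsection{Boundedness under a local smallness condition}
\begin{lemma}\label{epsreg}
There is an absolute constant $\ve_0>0$ with the following property. Let $0<t_0<T\le\infty$, $z\in\R^2$, $\rho>0$, and suppose that
\[
\int_{B_\rho(z)}u(t,x)\,dx\le\ve_0\qquad\mbox{for }t_0<t<T .
\]
Then $u$ is bounded on $(0,T)\times B_{\rho/6}(z)$ by a constant depending only on $\rho$, $M$ and $\sup_{t\le t_0}\|u(t)\|_{L_\infty}$.
\end{lemma}
\begin{proof}
We take $z=0$ and allow $C$ to depend on the listed quantities. Let $\zeta\in C_0^\infty(B_\rho)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/2}$. Put $w=u\zeta^2$ and $P=\int|Du|^2\zeta^6\,dx$. We use Lemma \ref{convex} with $H(a)=a^2/2$ and $\chi=\zeta^6$. Since $\divv Dv=-u$,
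\begin{align*}
g&=-\int Du\cdot D(u\zeta^6)\,dx+\frac12\int w^3\,dx+\frac12\int u^2Dv\cdot D\zeta^6\,dx\\
&\le-\frac12P+\frac12\int w^3\,dx+C\int w^2\big(1+|\zeta Dv|\big)\,dx .
\end{align*}
The kernel $(\zeta(x)-\zeta(y))K(x-y)$ is bounded, so $|\zeta Dv|\le|K\star(\zeta u)|+C$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\|K\star(\zeta u)\|_{L_3}\le C\|\zeta u\|_{L_{6/5}}\le CM^{3/4}\|w\|_{L_3}^{1/4}.
\]
As $w$ is supported in $B_\rho$ and $y\le\int w^2dx$, Young's inequality leads to
\begin{equation}\label{gy}
g+y\le-\frac12P+\int w^3\,dx+C .
\end{equation}
For $t>t_0$ we apply the Sobolev inequality $\|h\|_{L_2}\le\|Dh\|_{L_1}$ to $h=u^{3/2}\zeta^3$, followed by the Cauchy--Schwarz inequality. With an absolute constant $C_0$ we obtain
\[
\int w^3\,dx\le C_0\ve_0\Big(P+\int w^2|D\zeta|^2\,dx\Big).
\]
Fix $\ve_0=1/(4C_0)$. Then $\int w^3dx\le\frac12P+C$, so that $g+y\le C$ on $(t_0,T)$. On $(0,t_0)$ this bound is immediate from \eqref{gy}. Lemma \ref{convex} with $\theta=1$ now shows that $u(t)$ is bounded in $L_2(B_{\rho/2})$, uniformly in $t$.

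For $\chi\in C_0^\infty(\R^2)$, the function $\chi u$ solves \eqref{linear} with $\lambda=1$ and
\[
F_0=u\,(\chi+\Delta\chi+D\chi\cdot Dv),\qquad F=-u\,(2D\chi+\chi Dv).
\]
The $L_2$ bound and the conservation of mass bound $Dv$ in $L_6(B_{\rho/3})$, and hence $uDv$ in $L_{3/2}(B_{\rho/3})$. Lemma \ref{lin}(ii) with $p=3/2$, $q=4$ bounds $u$ in $L_4(B_{\rho/4})$. Then $Dv$ is bounded on $B_{\rho/5}$, and a second application with $p=4$, $q=\infty$ completes the proof.
\end{proof}

\subsection{The localised second moment}
Fix $\omega\in C_0^\infty(B_2)$ with $0\le\omega(x)\le|x|^2$ and $\omega(x)=|x|^2$ on $B_1$. Given a finite time $t_0\in(0,T]$ and a point $z$, we set for $\rho>0$ and $A\ge1$
\begin{gather*}
\omega_\rho(x)=\rho^2\omega\Big(\frac{x-z}\rho\Big),\qquad Y_\rho(t)=\langle u(t),\omega_\rho\rangle,\\
I_A(\rho)=\theta^2\int_0^\infty r_\theta(s)\,Y_\rho(t_0-s)\,ds,\qquad\theta=\frac A{\rho^2}.
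\end{gather*}
The number $I_A(\rho)\ge0$ is a normalised average of the second moment over the cylinder with vertex $(t_0,z)$. If the mass near $z$ is surrounded by a wide and almost empty annulus, this average is essentially determined by the mass.

\begin{lemma}\label{virial}
Let $R\ge8$ and $\Phi(\rho)\le t_0$. Regarding $u(t_0)$ as a measure, put
\[
m=u(t_0)\big(B_{\rho/R}(z)\big),\qquad\eta=u(t_0)\big(B_{R\rho}(z)\setminus B_{\rho/R}(z)\big)+\frac1R .
\]
Then
\begin{equation}\label{IA}
|I_A(\rho)+\kappa(m)|\le C\big(A\eta+A^{-1/2}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $z=0$ and $G=G_{\omega_\rho}$. For $0<s<t_0$ let $a_1$ and $a_2$ be the masses of $u(t_0-s)$ in $B_\rho$ and in $B_{R\rho/2}\setminus B_\rho$. We apply \eqref{cont} to a cut-off function between $B_{\rho/2}$ and $B_\rho$, and to one between $B_{R\rho/2}$ and $B_{R\rho}$. This gives
\[
a_1\ge m-C\La(s)\rho^{-2},\qquad a_1+a_2\le m+\eta+C\La(s)\rho^{-2}.
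\]
Hence $|a_1-m|+a_2\le C(\eta+\La(s)\rho^{-2})$.

The functions $\Delta\omega_\rho$ and $E_{\omega_\rho}$ are bounded independently of $\rho$. The points of $B_\rho$ and the pairs of such points contribute $\kappa(a_1)$ to $G$. The points of $B_{R\rho/2}\setminus B_\rho$ and the pairs containing one of them contribute at most $Ca_2$ in absolute value. At the remaining points $\Delta\omega_\rho=0$, and for the remaining pairs $|E_{\omega_\rho}|\le C/R$. Thus
\begin{equation}\label{Gest}
|G(t_0-s)-\kappa(m)|\le C\big(\eta+\La(s)\rho^{-2}\big),\qquad0<s<t_0 .
\end{equation}

By \eqref{sym}, \eqref{volterra}, \eqref{rupper} and our convention for negative times,
\[
Y_\rho(t_0)=\int_0^\infty r_\theta(s)\,(\theta Y_\rho+G)(t_0-s)\,ds .
\]
Multiplying by $\theta$ we arrive at
\[
I_A(\rho)+\kappa(m)=\theta Y_\rho(t_0)-\int_0^\infty\theta r_\theta(s)\big(G(t_0-s)-\kappa(m)\big)\,ds .
\]
Here $0\le\theta Y_\rho(t_0)\le A(MR^{-2}+4\eta)\le CA\eta$. We split the integral at $\delta=\Phi(A^{-1/4}\rho)\le t_0$. By \eqref{Gest}, the part over $(0,\delta)$ is at most $C(\eta+A^{-1/2})$ in absolute value. By \eqref{rupper}, the rest is at most $Cs_\theta(\delta)\le CA^{-1/2}$.
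\end{proof}

\subsection{Estimates of the history term}
In this subsection $T<\infty$. We first show that a ball which is nearly empty shortly before time $T$ still contains a trace of the mass it held earlier.

\begin{lemma}\label{trace}
There are constants $\ve_1>0$ and $C_1=C_1(M)$ such that the following holds. Let $0<\delta<T$, $z\in\R^2$, $\rho>0$, and suppose that
\[
\int_{B_{2\rho}(z)}u(t,x)\,dx\le\ve_1\qquad\mbox{for }T-\delta<t<T .
\]
Let $\vf(x)=(1-|x-z|^2/\rho^2)_+^4$ and $y(t)=\langle u(t),\vf\rangle$. Then
\begin{equation}\label{traceest}
y(T)\ge\frac{\La(\delta)}{1+C_1\rho^{-2}\La(\delta)}\int_\delta^\infty j(s)\,y(T-s)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{super}
G_\vf+\theta y\ge0\quad\mbox{on }(T-\delta,T),\qquad\theta=C_1\rho^{-2}.
\end{equation}
This is a statement about a fixed time, so by a dilation which preserves mass we may take $z=0$ and $\rho=1$. With $\zeta=(1-|x|^2)_+$ we have
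\[
D\vf=-8\zeta^3x,\qquad\Delta\vf=48\zeta^2-64\zeta^3 .
\]
If $x,x'\in B_2$, then $|E_\vf(x,x')|\le C_2(\zeta(x)^2+\zeta(x')^2)$ with an absolute constant $C_2$, because $\zeta$ is Lipschitz. If $x'\notin B_2$, then $|E_\vf(x,x')|\le8\zeta(x)^3$ for all $x$. Choosing $\ve_1=1/C_2$, we obtain
\[
G_\vf\ge\int u\,\big((48-C_2\ve_1)\zeta^2-C\zeta^3\big)\,dx\ge-C_1\int u\,\zeta^4\,dx
\]
by Young's inequality. This proves \eqref{super}.

Now let $t_1=T-\delta$, $\tilde y(s)=y(t_1+s)$ and $\tilde G(s)=G_\vf(t_1+s)$. By \eqref{sym} we have $k*(y-y(0))=1*G_\vf$. Subtracting the values of this identity at $t_1+s$ and at $t_1$, we get $k*\tilde y=1*(\tilde G+\Upsilon)$ on $(0,\delta)$, with the history term
\[
\Upsilon(s)=\int_{-\infty}^{t_1}j(t_1+s-\tau)\,y(\tau)\,d\tau .
\]
The function $\Upsilon$ is nonincreasing and $0\le\Upsilon\le Mk$. Thus $\tilde y=l*(\tilde G+\Upsilon)$, and by \eqref{volterra} and \eqref{super},
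\[
\tilde y=r_\theta*(\tilde G+\theta\tilde y+\Upsilon)\ge\Upsilon(\delta)\,(1*r_\theta)\qquad\mbox{a.e.\ in }(0,\delta).
\]
By continuity $\tilde y(\delta)\ge\Upsilon(\delta)(1*r_\theta)(\delta)$. Finally, $\Upsilon(\delta)$ is the integral in \eqref{traceest}, and \eqref{rupper} gives
\[
(1*r_\theta)(\delta)=\frac{1-s_\theta(\delta)}\theta\ge\frac{\La(\delta)}{1+\theta\La(\delta)}.\qedhere
\]
\end{proof}

Adding up these traces around a point gives the central estimate of the paper.
\begin{prop}\label{sumtraces}
For $x_0\in\R^2$ and $b>0$ let
\[
J_b(s)=\int_{|x-x_0|\le b\sqrt{\La(s)}}|x-x_0|^2\,u(T-s,x)\,dx .
\]
Then
\begin{equation}\label{Jfinite}
\int_0^Tj(s)J_b(s)\,ds<\infty .
\end{equation}
\end{prop}
\begin{proof}
Let $x_0=0$. For $z\ne0$ denote by $\vf_z$ and $y_z$ the functions of Lemma \ref{trace} with $\rho=|z|/4$. Applying \eqref{cont} to a cut-off function between $B_{2\rho}(z)$ and $B_{3\rho}(z)$, we get
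\[
\int_{B_{2\rho}(z)}u(T-s,x)\,dx\le u(T)\big(B_{2|z|}\setminus\{0\}\big)+C_3\La(s)|z|^{-2}.
\]
Choose $\rho_0>0$ with $u(T)(B_{2\rho_0}\setminus\{0\})\le\ve_1/2$ and $\Phi(\rho_0)<T$. Choose $\ve\in(0,1)$ with $C_3\ve^2\le\ve_1/2$ and $2\ve b\le1$. For $0<|z|<\rho_0$, Lemma \ref{trace} applies with $\delta=\Phi(\ve|z|)$ and gives
\begin{equation}\label{whitney}
|z|^{-2}y_z(T)\ge c_\ve\int_{\Phi(\ve|z|)}^\infty j(s)\,y_z(T-s)\,ds,\qquad c_\ve=\frac{\ve^2}{1+16C_1\ve^2}.
\end{equation}
It is the choice \eqref{Phi} of the cylinders that makes $c_\ve$ independent of $z$.

If $\vf_z(x)\ne0$, then $\frac45|x|<|z|<\frac43|x|$. The value $\vf_z(x)$ is unchanged when $x$ and $z$ are rotated or dilated together. So there are absolute constants $c_1,c_2>0$ with
\[
\int\vf_z(x)\,\frac{dz}{|z|^2}=c_1,\qquad\int\vf_z(x)\,dz=c_2|x|^2,\qquad x\ne0,
\]
while $\vf_z(0)=0$. We integrate \eqref{whitney} over $0<|z|<\rho_0$. The left-hand side gives at most $c_1M$. On the right-hand side consider $s<\Phi(\ve\rho_0)$ and $|x|\le b\sqrt{\La(s)}$. Every $z$ with $\vf_z(x)\ne0$ then satisfies $\ve|z|<\sqrt{\La(s)}$, hence $\Phi(\ve|z|)<s$ and $|z|<\rho_0$. By Tonelli's theorem,
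\[
c_1M\ge c_\ve c_2\int_0^{\Phi(\ve\rho_0)}j(s)J_b(s)\,ds .
\]
On the rest of $(0,T)$ the integrand is bounded.
\end{proof}

\subsection{The final step}
We now prove Theorem \ref{quant}. Let $T<\infty$, and let $\Sigma$ be the finite set of points $z$ with $u(T)(\{z\})\ge\ve_0$.

{\bf Structure of $u(T)$.} If $z\notin\Sigma$, then by \eqref{cont} the hypothesis of Lemma \ref{epsreg} holds for some $\rho$ and $t_0$. By tightness it holds with $\rho=1$ and $t_0=T/2$ for all sufficiently large $|z|$. A covering argument shows that $u$ is bounded on $(0,T)\times(\R^2\setminus U)$ for every neighbourhood $U$ of $\Sigma$. By Proposition \ref{local}, $\Sigma=\{x_1,\dots,x_n\}$ is not empty. Moreover,
\[
u(T)=\sum_{i=1}^nm_i\delta_{x_i}+f\,dx,\qquad m_i\ge\ve_0,\quad0\le f\in L_1(\R^2).
\]
The support of the measure $u_0\,dx$ is infinite, so it contains a point $z\notin\Sigma$. Lemma \ref{trace} applies at $z$ with small $\rho$ and $\delta$. Keeping only $s>T$ in \eqref{traceest}, we find that $\int f\vf\,dx$ is at least a positive multiple of $k(T)\int u_0\vf\,dx>0$. Hence $f\not\equiv0$.

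{\bf The lower bound $m_i\ge8\pi$.} Fix $i$ and assume $x_i=0$. We use Lemma \ref{virial} with $t_0=T$ and $z=0$. For fixed $R$ we have $m\to m_i$ and $\eta\to1/R$ as $\rho\to0$. Letting $R\to\infty$ afterwards, we get
\begin{equation}\label{Ilimit}
\limsup_{\rho\to0}|I_A(\rho)+\kappa(m_i)|\le CA^{-1/2}\qquad\mbox{for all }A\ge1 .
\end{equation}
Since $I_A\ge0$, it follows that $\kappa(m_i)\le0$, that is, $m_i\ge8\pi$.

{\bf The upper bound $m_i\le8\pi$.} We show that
\begin{equation}\label{liminf}
\liminf_{\rho\to0}I_A(\rho)=0\qquad\mbox{for all }A\ge1 .
\end{equation}
Together with \eqref{Ilimit} this gives $\kappa(m_i)=0$ and completes the proof.

Fix $A\ge1$ and $b>1$, and consider the time windows
\[
W_\rho=\big(\Phi(\rho/b),\Phi(b\rho)\big).
\]
We split the integral defining $I_A(\rho)$ into three parts. First, $Y_\rho(T)\le4\rho^2u(T)(B_{2\rho}\setminus\{0\})=o(\rho^2)$. By \eqref{cont}, the times $s\le\Phi(\rho/b)$ therefore contribute at most $o(1)+CAb^{-2}$. Second, $Y_\rho\le4M\rho^2$. By \eqref{rupper}, the times $s\ge\Phi(b\rho)$ contribute at most $4Mb^{-2}$. Third, for $s\in W_\rho$ we have $\rho/b<\sqrt{\La(s)}<b\rho$, and so
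\[
Y_\rho(T-s)\le J_{2b}(s),\qquad\theta^2r_\theta(s)\le\frac{A^2\La(s)}{\rho^4s}\le\frac{A^2b^4}{s\La(s)} .
\]
Altogether, as $\rho\to0$,
\begin{equation}\label{split}
I_A(\rho)\le o(1)+CAb^{-2}+A^2b^4Q(\rho),\qquad Q(\rho):=\int_{W_\rho}\frac{J_{2b}(s)}{\La(s)}\,\frac{ds}s .
\end{equation}

Suppose that $Q(\rho)\ge q>0$ for all small $\rho$. By \eqref{doubling}, the ratio of the endpoints of $W_\rho$ is bounded by a constant depending only on $b$ and $\mu$. Recall that $j$ is nonincreasing and $s^2j(s)$ is nondecreasing. Hence $sj(s)\La(s)$ varies on $W_\rho$ by at most a bounded factor, and $\int_{W_\rho}ds/s$ is bounded as well. For small $\rho$ we conclude that
\[
\int_{W_\rho}jJ_{2b}\,ds\ge q\inf_{s\in W_\rho}sj(s)\La(s)\ge c(b,\mu)\,q\int_{W_\rho}j\La\,ds .
\]
The windows with $\rho=b^{-2N}$, $N\ge N_0$, are disjoint and fill an interval $(0,\delta)$ up to a countable set. Summing over them, we obtain a finite number on the left by \eqref{Jfinite} and infinity on the right by \eqref{diverge}. This contradiction shows that $\liminf_{\rho\to0}Q(\rho)=0$.

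By \eqref{split}, $\liminf_{\rho\to0}I_A(\rho)\le CAb^{-2}$. Since $b>1$ was arbitrary, \eqref{liminf} follows. \hfill$\square$

\subsection{Application to the rate of blow-up}
\begin{proof}[Proof of Theorem \ref{rate}]
Again let $x_i=0$. For $N\ge2$ we have $\omega_\rho\le\omega_{N\rho}$, and therefore $I_A(\rho)\le I_{N^2A}(N\rho)$. We apply \eqref{Ilimit} with $\kappa(m_i)=0$ to the right-hand side and let $N\to\infty$. This yields
\begin{equation}\label{Izero}
\lim_{\rho\to0}I_A(\rho)=0\qquad\mbox{for all }A\ge1 .
\end{equation}
Let $\beta$ be as in Lemma \ref{resolvent} and fix $R$ with $A:=R^2/(8\beta)\ge1$. For $0<s\le1/\beta$ put $\lambda=\sqrt{\La(s)}$ and $\rho=R\lambda$, so that $\theta=1/(8\beta\lambda^2)$. Let $h\in(0,1)$ and $s'\in(s-hs,s)$. Since $\La(t)/t$ is nonincreasing, \eqref{rlower} gives $r_\theta(s')\ge\lambda^2/(2\beta s)$. By \eqref{cont} and \eqref{doubling},
\[
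Y_\rho(T-s')\ge Y_\rho(T-s)-Ch^\gamma\lambda^2 .
\]
Integrating over these $s'$ we obtain
\[
\lambda^{-2}Y_{R\lambda}(T-s)\le Ch^{-1}I_A(R\lambda)+Ch^\gamma .
\]
Let $s\to0$ and then $h\to0$. By \eqref{Izero}, $\lambda^{-2}Y_{R\lambda}(T-s)\to0$. For $0<\ve<R$ the mass of $u(T-s)$ in $B_{R\lambda}\setminus B_{\ve\lambda}$ thus tends to zero. By \eqref{cont}, its mass in $B_{R\lambda}$ lies between
\[
u(T)(B_{R\lambda/2})-CR^{-2}\qquad\mbox{and}\qquad u(T)(B_{2R\lambda})+CR^{-2}.
\]
Letting $s\to0$ and then $R\to\infty$, we arrive at \eqref{typeII}. As $\ve$ is arbitrary, $\La(s)\|u(T-s)\|_{L_\infty}\to\infty$.

Write $S=\|u(T-s)\|_{L_\infty}$. For small $s$ the ball $B_\lambda$ contains mass at least $4\pi$, while the ball of radius $\sqrt{2/S}$ contains at most $2\pi$. Hence $J_1(s)\ge4\pi/S$, and Proposition \ref{sumtraces} shows that the integral in \eqref{rateint} converges near $t=T$. Away from $T$ its integrand is bounded, because tightness bounds $\|u(t)\|_{L_\infty}$ from below.
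\end{proof}

\section{Proof of the critical mass theorem}
{\bf Global existence for $M\le8\pi$.} If $T<\infty$, then Theorem \ref{quant} gives
\[
M=8\pi n+\int f\,dx>8\pi .
\]

{\bf Boundedness for $M<8\pi$.} Let $R\ge8$ be an integer, $t_0\ge\Phi(1)$ and $z\in\R^2$. The annuli $B_{R\rho}(z)\setminus B_{\rho/R}(z)$ with $\rho=R^{-2i}$, $i=1,\dots,R$, are disjoint. One of them carries mass at most $M/R$ at time $t_0$. For this $\rho$ we apply Lemma \ref{virial} with $A=R^{2/3}$. Since $I_A(\rho)\ge0$ and $m\le M$,
\[
4m\Big(1-\frac M{8\pi}\Big)\le\kappa(m)\le CR^{-1/3}.
\]
If $R$ is large, depending only on $M$ and $\mu$, then $m\le\ve_0$. Thus every ball of radius $R^{-2R-1}$ carries mass at most $\ve_0$ at all times $t_0\ge\Phi(1)$. By Lemma \ref{epsreg}, $u$ is bounded on $(0,\infty)\times\R^2$.

{\bf Blow-up for $M>8\pi$.} Here the usual moment argument applies, in the localised form known from the classical case, see \cite{KSu}. Take a smooth function $\vf$ which equals $|x|^2$ on $B_1$, is at least one outside $B_1$, and is constant outside $B_2$. Put $\vf_R(x)=\vf(x/R)$ and $Y(t)=\langle u(t),\vf_R\rangle$. The mass of $u(t)$ outside $B_R$ is at most $Y(t)$. Separating the contribution of $B_R$ as in the proof of Lemma \ref{virial}, we find
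\[
R^2G_{\vf_R}(t)\le\kappa(M)+C_4Y(t),
\]
where $C_4$ does not depend on $R$, and $\kappa(M)<0$. By dominated convergence $Y(0)\to0$ as $R\to\infty$. Fix $R$ with $C_4Y(0)<|\kappa(M)|/2$. As long as $C_4Y\le|\kappa(M)|/2$ on $[0,t]$, identity \eqref{sym} gives
\[
Y(t)\le Y(0)-\frac{|\kappa(M)|}{2R^2}\,\La(t).
\]
By continuity of $Y$, this inequality holds on all of $[0,T)$. Since $Y\ge0$ and $\La(t)\to\infty$ as $t\to\infty$, the time $T$ is finite. Theorem \ref{critical} is proved. \hfill$\square$

\end{document}
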